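# Exact vortex positions and pair creation in rotating supersolid dipolar systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortices in a rotating dipolar supersolid are currently located by postulating a superposition of three Gaussian droplets and searching numerically for its zeros. We solve this problem exactly, in parametric form, for any triangle of droplets and arbitrary populations and phases. The solution gives the position, charge, and core shape of every vortex. We prove that three droplets generate at most one antivortex, which is present exactly when their phases lie inside an explicit three-cusped curve. For the triangular lattice this yields a sharp rotation frequency at which self-trapping stops creating vortex–antivortex pairs. We also derive the three-droplet form from the three-dimensional extended Gross-Pitaevskii equation, for widely spaced self-bound droplets of any shape. The relative error is of order $1/(\kappa d)$, where $d$ is the spacing and $1/\kappa$ the decay length, and the Gaussian width is fixed by the chemical potential.

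## I. Introduction

Dipolar Bose-Einstein condensates have been known since 2019 to form supersolids, in which dense droplets are coherently linked through a dilute background [1]. Under rotation, vortices occupy the low-density regions between the droplets [2,3], and they have been detected experimentally [4].

Their positions can be estimated from the linear phase that rotation imprints on an axially symmetric condensate [5], as Jezek and Capuzzi showed for square optical lattices [6]. Alaña, Modugno, Capuzzi, and Jezek [7] applied this idea to a triangular supersolid. They obtained a transcendental equation for a vortex on the symmetry axis of three Gaussian droplets, taking the phases equal and matching the width to simulations. They also anticipated that two or three droplets would suffice in other lattices.

Alaña, Modugno, and Capuzzi [8] have since extended the model to time-dependent phases and populations, finding its zeros numerically. In the self-trapping regime they observed vortex–antivortex pairs at a rotation frequency of 20 Hz, and pair-free transport at 30 Hz. In these works the superposition is an ansatz, tested against the extended Gross-Pitaevskii (eGP) equation by simulation.

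Our aim is to solve the three-droplet model in general and to derive it from the eGP equation. The starting observation is that three waves cancel when their phasors close a triangle. It is familiar from nonrotating interference [9] and from the theory of the amoeba of a line [10]. Rotation couples the sides of that triangle to its angles, and we show that the coupled problem is governed by a one-to-one harmonic map.

Section II defines the model, which is solved in Sec. II A. Antivortices are classified in Sec. II B. Section III contains the derivation from the eGP equation, and Sec. III A treats the cluster of Refs. [7,8]. Conclusions are drawn in Sec. IV.

## II. Triangle of droplets

We identify vectors of the $(x,y)$ plane with complex numbers, so that $p\cdot p'=\mathrm{Re}\,\bar pp'$ and $p\times p'=\mathrm{Im}\,\bar pp'$. Three droplets sit at $R_0,R_1,R_2$, numbered counterclockwise, and span a triangle of area $S>0$. Indices are taken modulo 3. At rotation frequency $\Omega$, the wave function of Ref. [7] is

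$$
\psi_D(r)=\sum_k\sqrt{N_k}\,\exp\!\Big[-\frac{|r-R_k|^2}{2a^2}+i\phi_k+i\beta R_k\times r\Big],\qquad \beta=\frac{m\Omega}{\hbar}.\tag{1}
$$

The populations $N_k$ and phases $\phi_k$ are arbitrary and may depend on time. We define

$$
\eta=\beta a^2,\qquad q=\frac{1-\eta}{1+\eta},\tag{2}
$$

and assume $0<\eta<1$. In Ref. [7], $\eta\simeq0.18$ at 20 Hz.

The three terms have equal moduli at a single point $v$, which we call the *vertex*. For equal populations it is the circumcenter of the triangle. Writing $r=v+a^2\zeta$ and removing a nonvanishing common factor gives

$$
\psi_D\propto\sum_kT_k,\qquad T_k=\exp\big(i\theta_k+R_k\cdot\zeta+i\eta R_k\times\zeta\big),\tag{3}
$$

where $\theta_k=\phi_k+\beta R_k\times v$. The populations and phases thus enter only through $v$ and the differences $\delta_k=\theta_{k+1}-\theta_{k+2}$.

The sides $e_k=R_{k+2}-R_{k+1}$ of the triangle satisfy

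$$
\sum_ke_k=0,\qquad \sum_ke_kR_k=0,\qquad \sum_ke_k\bar R_k=-4iS.\tag{4}
$$

Consequently, for any three real numbers $f_k$,

$$
f_k=R_k\cdot p+\text{const}\quad\Longleftrightarrow\quad p=\frac{i}{2S}\sum_ke_kf_k.\tag{5}
$$

### A. Exact vortex positions

*Two-droplet case.* If $T_k$ is dropped, the other two terms have equal moduli on the line $e_k\cdot\zeta=0$, which is the low-density path between them. At an outward distance $y$ from the vertex they cancel when

$$
\delta_k+\beta|e_k|y=(2l+1)\pi,\qquad l\in\mathbb Z.\tag{6}
$$

This is the estimate of Refs. [6,7].

*Three-droplet case.* The triples $(e_k)$ and $(\bar e_k)$ are linearly independent, and each sums to zero. Hence $\sum_kT_k=0$ if and only if

$$
T_k=\lambda\,(\bar e_k-we_k)\tag{7}
$$

for some $\lambda\neq0$ and a unique point $w$ of the Riemann sphere, where $w=\infty$ stands for $T_k\propto e_k$. No $T_k$ vanishes, so $w$ avoids the three distinct points $w_k=\bar e_k/e_k$ of the unit circle.

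By Eq. (5), the moduli in Eq. (7) fix the position of the vortex:

$$
\boxed{\;r_v=v+a^2\zeta(w),\qquad \zeta(w)=\frac{i}{2S}\sum_ke_k\ln|\bar e_k-we_k|.\;}\tag{8}
$$

The arguments fix the phases for which it occurs:

$$
\boxed{\;\delta_k=\Delta_k(w)\ (\mathrm{mod}\ 2\pi),\qquad \Delta_k(w)=\arg\frac{\bar e_{k+1}-we_{k+1}}{\bar e_{k+2}-we_{k+2}}+\eta\,e_k\times\zeta(w).\;}\tag{9}
$$

Conversely, Eqs. (8) and (9) imply Eq. (7). The zeros of $\psi_D$ therefore correspond one-to-one to the solutions $w$ of Eq. (9). As $w\to w_k$, the vortex recedes along a path and Eq. (6) is recovered.

To find the charge, we write the $\zeta$-dependent part of the exponent in Eq. (3) as $\frac12(1+\eta)\bar R_k\zeta+\frac12(1-\eta)R_k\bar\zeta$. At a zero, Eqs. (4) and (7) then give

$$
\mathrm d\sum_kT_k=2iS\lambda(1+\eta)\,\big(w\,\mathrm d\zeta+q\,\mathrm d\bar\zeta\big).\tag{10}
$$

The zero is a singly quantized vortex for $|w|>q$ and a singly quantized antivortex for $|w|<q$. Near its core the isodensity contours are ellipses of axis ratio $\big||w|-q\big|/(|w|+q)$. Zeros with $|w|\ne q$ are nondegenerate and move smoothly with the parameters, so pairs can appear or disappear only on the circle $|w|=q$.

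### B. Antivortices

We now determine the image of the disk $|w|\le q$ under Eq. (9). On this disk we choose holomorphic branches $\ell_k=\ln(\bar e_k-we_k)$. Equation (9) is equivalent to $\theta_k=\mathrm{Im}\,\ell_k+R_k\cdot(i\eta\zeta)+\text{const}$. By Eq. (5), we may then write $\Delta_k=-e_k\cdot P$, with the harmonic map

$$
P(w)=\frac{1+\eta}{4S}\sum_ke_k\big(q\ell_k-\bar\ell_k\big).\tag{11}
$$

Since $\sum_ke_k=\sum_ke_kw_k=0$, one has

$$
h(w)\equiv\sum_k\frac{e_k}{w-w_k}=\frac{e_0(w_0-w_1)(w_0-w_2)}{(w-w_0)(w-w_1)(w-w_2)},\qquad \sum_k\frac{\bar e_k}{w-w_k}=wh(w),
$$

and therefore

$$
\mathrm dP=\frac{1+\eta}{4S}\Big(qh\,\mathrm dw-\overline{wh\,\mathrm dw}\Big).\tag{12}
$$

The Jacobian is proportional to $(q^2-|w|^2)|h|^2$. As $h$ has no zeros, it is positive inside the disk and vanishes simply on the boundary.

*Three cusps.* On the circle $w=qe^{i\alpha}$, Eq. (12) becomes

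$$
\frac{\mathrm dP}{\mathrm d\alpha}=\frac{i(1+\eta)q^2}{2S}\,e^{-i\alpha/2}\,\mathrm{Re}\big(e^{3i\alpha/2}h\big).\tag{13}
$$

Moreover,

$$
\frac{\mathrm d}{\mathrm d\alpha}\arg\big(e^{3i\alpha/2}h\big)=\frac12\sum_k\frac{1-q^2}{|w-w_k|^2}>0,
$$

and this argument increases by $3\pi$ in one turn. Thus $\mathrm dP/\mathrm d\alpha$ has exactly three zeros $\alpha_0,\alpha_1,\alpha_2$, all simple. They are the cusps of the image curve.

*The map is one-to-one.* We use a level-curve argument of the type underlying the shear construction of harmonic maps [11]. Let $\Lambda=\mathrm{Re}(e^{i\alpha_0/2}P)$. By Eq. (13),

$$
\frac{\mathrm d\Lambda}{\mathrm d\alpha}\propto\sin\frac{\alpha-\alpha_0}{2}\;\mathrm{Re}\big(e^{3i\alpha/2}h\big),
$$

which changes sign only at $\alpha_1$ and $\alpha_2$. On the circle, $\Lambda$ therefore takes each extreme value once and each intermediate value twice.

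Inside the disk $\Lambda$ is harmonic and has no critical points. Its level curves cannot enclose a region, by the maximum principle. Each intermediate level set is then a single arc joining the two corresponding boundary points. Along this arc $\mathrm{Im}(e^{i\alpha_0/2}P)$ is strictly monotonic, because the Jacobian does not vanish. Hence $P$ is one-to-one on the closed disk.

*It remains one-to-one modulo $2\pi$.* The first term of $\Delta_0$ lies in $(0,\pi)$, since

$$
\mathrm{Im}\big[(\bar e_1-we_1)\overline{(\bar e_2-we_2)}\big]=2S(1-|w|^2)>0.
$$

For the second term, let $\gamma_k$ be the angle of the droplet triangle at $R_k$, and put $f_k=\ln|w_k-w|$. Equation (8) gives

$$
e_0\times[\zeta(w)-\zeta(0)]=(f_0-f_1)\cot\gamma_2+(f_0-f_2)\cot\gamma_1.\tag{14}
$$

The angular distance between $w_0$ and $w_1$ is $2\min(\gamma_2,\pi-\gamma_2)$, and similarly for $w_0$ and $w_2$. In addition,

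$$
\big|\partial_\alpha\ln|e^{i\alpha}-w|\big|\le \frac{q}{1-q^2}=\frac{1-\eta^2}{4\eta}.
$$

Since $\gamma\cot\gamma\le1$ for $0<\gamma\le\pi/2$, each term in Eq. (14) is smaller than $1/(2\eta)$ in modulus. Therefore $\Delta_0$, and likewise every $\Delta_k$, varies by less than $\pi+2<2\pi$ over the disk. Values that agree modulo $2\pi$ are then equal, and come from the same $w$.

*Crossing the boundary.* Away from the cusps, the Jacobian vanishes simply on the circle while $\mathrm dP/\mathrm d\alpha\ne0$. By Whitney's theorem [12], a map with these two properties has the local form $(x,y)\mapsto(x,y^2)$. Two nearby solutions, of opposite charges, thus exist on one side of the image curve, and none on the other.

Let $\mathcal D$ be the image of $|w|<q$ in the torus of phase differences. We have proved the first central result:

> For any triangle, populations, and phases, all zeros of Eq. (1) are given by Eqs. (8) and (9). There is exactly one antivortex if $(\delta_k)$ lies in the three-cusped region $\mathcal D$. Outside the closure of $\mathcal D$, every zero is a vortex of unit charge. A pair is created when the phases enter $\mathcal D$ through one of its sides, and a pair annihilates when they leave through one.

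## III. Rotating supersolid

We next derive Eq. (3) without assuming a superposition, Gaussian profiles, or axial symmetry. In the rotating frame, with $e^{-i\mu t/\hbar}$ factored out, the eGP equation reads

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}(\nabla-i\mathbf A)^2+\frac m2\big(\tilde\omega_r^2|r|^2+\omega_z^2z^2\big)+U-\mu\Big]\psi.\tag{15}
$$

Here $\mathbf A=\beta(-y,x,0)$, $\tilde\omega_r^2=\omega_r^2-\Omega^2\ge0$, and $n=|\psi|^2$. The potential $U=gn+C_{\rm dd}V_{\rm dd}*n+\gamma_{\rm LHY}n^{3/2}$ contains the contact, dipolar, and Lee-Huang-Yang terms.

We consider droplets that are self-bound in the plane, so that

$$
\frac{\hbar^2\kappa^2}{2m}\equiv\frac{\hbar\omega_z}{2}-\mu>0.
$$

In units of $1/\kappa$ for lengths and $\hbar^2\kappa^2/2m$ for energies, Eq. (15) becomes

$$
\mathcal L\psi\equiv\big[-(\nabla_\perp-i\mathbf A)^2+H_z+1\big]\psi=J,\qquad J=\sigma-(U+\nu^2|r|^2)\psi.\tag{16}
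$$

The operator $H_z\ge0$ is the axial oscillator measured from the energy of its normalized ground state $\chi(z)>0$. The parameter $\nu$ is proportional to $\tilde\omega_r$, and $\sigma$ is the time-derivative term.

Let there be $M$ droplets at positions $R_k$, and let $\rho_k=|r-R_k|$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product in $L^2(\mathrm dz)$, and set

$$
\langle s\rangle=1+|s|,\qquad E(r)=\sum_k e^{-(1-1/d)\rho_k}\langle\rho_k\rangle^{-1/2}.
$$

The spacing $d$ is taken large, with $M$, $\omega_z$, and the couplings fixed. The letter $C$ denotes constants independent of $d$. We consider any family of solutions with the following properties.

1. *The gas forms separated droplets:* $|R_j-R_k|\ge d$ for $j\ne k$, $|R_k|\le Cd$, and $n+|\nabla n|\le C\sum_k(1+\rho_k+|z|)^{-4}$.
2. *Rotation and radial confinement are weak:* $0<\beta\le Cd^{-3/2}$ and $\nu\le Cd^{-2}$. This includes the balance of trap and dipolar forces, for which $\nu\sim d^{-5/2}$.
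3. *The state is stationary or slowly varying:* $\|\sigma\|+\sup_z|\sigma|\le Cd^{-2}E$. Stationary states have $\sigma=0$.
4. *Each droplet is vortex free:* $e^{-i\phi_k}\psi(R_k+s,z)$ tends locally uniformly to a positive function $Q_k(s,z)$ as $d\to\infty$.

*Decay of the tails.* Let $\rho=\min_k\rho_k$. Property 1 implies $|U|\le C\langle\rho\rangle^{-3}$. Indeed, $V_{\rm dd}$ has zero angular average, so separations below unity are controlled by $|\nabla n|$. The remainder is the convolution of an inverse cube with an inverse fourth power.

Kato's inequality [13], $\nabla_\perp^2\|\psi\|\ge\mathrm{Re}\,(\psi,(\nabla_\perp-i\mathbf A)^2\psi)/\|\psi\|$, now gives

$$
\big(1-\nabla_\perp^2-C\langle\rho\rangle^{-3}\big)\|\psi\|\le Cd^{-2}E.
$$

Consider $b(\rho)=e^{-(1-1/d)\rho}\rho^{-1/2}(1-1/\rho)$. For $\rho\ge2$ and $d\ge3$ it is decreasing, and differentiation gives $(1-\nabla_\perp^2)b\ge(d^{-1}+\rho^{-2})b$. Since $\sum_kb(\rho_k)\le Mb(\rho)$, a fixed multiple of $\sum_kb(\rho_k)$ is a supersolution outside disks of fixed radius around the droplets. The maximum principle yields $\|\psi\|\le CE$.

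At a point $R_k+s$ whose nearest droplet is $k$, it follows that

$$
\|J\|\le j(s)\equiv C\big[\langle s\rangle^{-3}+d^{-2}\langle s/d\rangle^2\big]\,e^{-(1-1/d)|s|}\langle s\rangle^{-1/2}.\tag{17}
$$

*Green function.* The heat kernel in a uniform magnetic field [14] gives $\mathcal L^{-1}(r,r')=e^{i\beta r'\times r}\,\mathcal G(|r-r'|)$, where

$$
\mathcal G(\rho)=\int_0^\infty\frac{\beta\,\mathrm dt}{2\pi\sinh2\beta t}\exp\Big[-\frac{\beta\rho^2}{2}\coth2\beta t-(1+H_z)t\Big].
$$

On $\chi$ this operator acts as a number $G(\rho)$, with $0<G\le K_0(\rho)/2\pi$ and $K_0$ the modified Bessel function. On the excited axial modes its norm is at most $K_0(\kappa_1\rho)/2\pi$, for a fixed $\kappa_1>1$.

The function $G_1=\sqrt\rho\,G$ obeys $G_1''=(1+\beta^2\rho^2-1/4\rho^2)G_1$. For $\rho\ge1$ it is positive, convex, and decaying, hence decreasing. Integration gives

$$
G_1'(\rho)+G_1(\rho)=-\int_\rho^\infty e^{\rho-t}\Big(\beta^2t^2-\frac1{4t^2}\Big)G_1(t)\,\mathrm dt,
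$$

so that $|G_1'/G_1+1|\le C(\beta^2\rho^2+\rho^{-2})$. By property 2, $G$ is comparable to $e^{-\rho}/\sqrt\rho$ for $1\le\rho\le Cd$, and

$$
G'/G=-1+O(1/d)\qquad\text{for }d/10\le\rho\le Cd.\tag{18}
$$

*Local form of the wave function.* Fix a point $r_0$ with $|r_0|\le Cd$, at distances $\rho_k\ge d/4$ from all droplets, and let $\hat\rho_k=(r_0-R_k)/\rho_k$. We evaluate $\psi=\mathcal L^{-1}J$ at $r_0+\xi$, with $\xi$ bounded. Each source point $R_k+s$ is assigned to its nearest droplet.

For $|s|>3\rho_k$ one has $j\le Ce^{-2\rho_k}$, which is negligible because $K_0$ is integrable. For $d/8\le|s|\le3\rho_k$ one has $j\le Cd^{-2}K_0(|s|)$. By the identity $(K_0*K_0)(\rho)=\pi\rho K_1(\rho)$, these sources contribute $O(E/d)$.

For $|s|<d/8$, the excited axial modes are exponentially suppressed, and

$$
G(|r_0-R_k-s|)\le CG(\rho_k)\,e^{\hat\rho_k\cdot s}.
$$

The angular average of $e^{\hat\rho_k\cdot s}$ is at most $Ce^{|s|}\langle s\rangle^{-1/2}$. Therefore

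$$
\int_{|s|<d/8}\langle s\rangle\,e^{\hat\rho_k\cdot s}j(s)\,\mathrm d^2s\le C\int_0^d\big(\langle t\rangle^{-3}+d^{-2}\big)\langle t\rangle\,\mathrm dt\le C.\tag{19}
$$

By Eq. (18), moving the observation point from $r_0$ to $r_0+\xi$ multiplies the kernel by

$$
e^{-\hat\rho_k\cdot\xi+i\beta R_k\times\xi}\,\big[1+O(\langle s\rangle/d)\big].
$$

Equation (19) bounds the integrated error, and we obtain

$$
\boxed{\;\psi(r_0+\xi,z)=\chi(z)\sum_kc_k\,e^{-\hat\rho_k\cdot\xi+i\beta R_k\times\xi}+O\big(E(r_0)/d\big),\;}\tag{20}
$$

with

$$
c_k=\int_{|s|<d/8}e^{i\beta(R_k+s)\times r_0}\,G(|r_0-R_k-s|)\,\big(\chi,J(R_k+s)\big)\,\mathrm d^2s.
$$

So far the remainder is bounded in $L^2(\mathrm dz)$. The vector $\mathbf A(r_0)-\mathbf A(R_k)$ is orthogonal to $\hat\rho_k$, so applying $\mathcal L$ multiplies each term of the sum by $O(\beta^2d^2+\beta)=O(1/d)$. Interior elliptic estimates [15] applied to Eq. (16) give $|\psi|\le CE$, and hence $J=O(E/d)$, for bounded $\xi$ and $z$. Applied to the remainder, they show that Eq. (20) holds pointwise there, together with its first derivatives.

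*Phases of the coefficients.* By property 4, $U(R_k+s,z)$ tends to a real function $U_k$ with $|U_k|\le C\langle s\rangle^{-3}$. Dominated convergence, justified by Eq. (19), gives

$$
c_k=G(\rho_k)\,e^{i\phi_k+i\beta R_k\times r_0}\,\big[F_k(\hat\rho_k)+o(1)\big],\qquad F_k(\hat\rho)=-\int e^{\hat\rho\cdot s}(\chi,U_kQ_k)\,\mathrm d^2s.\tag{21}
$$

The real factor $F_k$ is bounded below by a positive constant. To see this, note that $u=(\chi,Q_k)>0$ obeys

$$
(1-\nabla_\perp^2)u=-(\chi,U_kQ_k)\ge-C\langle s\rangle^{-3}u.
$$

Comparison at large distance with the subsolution $e^{-\rho}\rho^{-1/2}(1+1/\rho)$ gives $u\ge K_0/C$. Splitting the sources as above shows that $2\pi u(\rho\hat\rho)/K_0(\rho)\to F_k(\hat\rho)$ as $\rho\to\infty$, which proves the bound.

*Consequences.* In the region considered, Eqs. (20) and (21) exclude zeros wherever one droplet is closer than all the others by more than a constant. Where only two droplets compete, a zero must satisfy the two-droplet phase condition up to $o(1)$.

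Now let $r_0$ be the circumcenter of three droplets, with circumradius $\rho_c\le Cd$. Suppose that all other droplets are farther away by at least $\ln d$, so that their terms fall within the remainder. Since $\hat\rho_k=(r_0-R_k)/\rho_c$, Eq. (20) coincides with Eq. (3) up to a nonvanishing common factor. In physical units,

$$
a^2=\frac{\rho_c}{\kappa},\qquad \eta=\frac{m\Omega\rho_c}{\hbar\kappa}.\tag{22}
$$

The vertex $v$ and the phases $\theta_k$ are now defined by the $c_k$. By Eq. (21), $v$ lies within $O(1/\kappa)$ of the circumcenter, and $\theta_k=\phi_k+\beta R_k\times v+o(1)$. This is the second central result:

> Under properties 1–4, the eGP wave function within $O(1/\kappa)$ of a threefold vertex has the three-droplet form, with relative error $O(1/\kappa d)$ in its value and gradient. The effective width is given by Eq. (22), whatever the shape of the droplets.

Because the gradient is controlled, Sec. II carries over to the eGP solution. Take a model zero whose $w$ stays away from the points $w_k$ and the circle $|w|=q$. By the implicit function theorem, it corresponds at each bounded $z$ to exactly one eGP zero, of the same charge and displaced by $O(1/\kappa^2d)$.

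Conversely, an eGP zero within $O(1/\kappa)$ of the vertex becomes an exact model zero after a relative change $O(1/\kappa d)$ of one $c_k$. By Eq. (10), it can be an antivortex or degenerate only if $|w|\le q+O(1/\kappa d)$. Its phases must then lie within $O(1/\kappa d)$ of $\mathcal D$. Property 2 allows $\eta\sim(\kappa d)^{-1/2}$, in which case the rotation term kept in Eq. (3) is parametrically larger than the error.

In this regime, the expectation of Ref. [7] that two or three droplets suffice is thus proved for every array with well-separated threefold vertices. At a fourfold vertex, four terms of Eq. (20) are comparable and all must be kept.

### A. Vortex pinning and pair creation

We now consider the seven-droplet cluster of Refs. [7,8] within the model of Sec. II. We take $R_0=0$ and $R_{1,2}=d(\pm1+i\sqrt3)/2$, with $N_1=N_2$ and $\phi_1=\phi_2$. The phase $\varphi=\phi_0-\phi_1$ vanishes in the stationary states of Ref. [7] and runs in the self-trapping regime.

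*Vortex orbits.* With $B(y)=\sqrt{N_0/N_1}\,e^{d(d-\sqrt3y)/2a^2}$, a zero $(X_v,Y_v)$ satisfies

$$
e^{i\varphi}B(Y_v)=-2e^{-i\sqrt3\beta dX_v/2}\cosh\Big(\frac{dX_v}{2a^2}+\frac{i\beta dY_v}{2}\Big).\tag{23}
$$

Taking the modulus gives the whole orbit at fixed populations,

$$
X_v=\pm\frac{a^2}{d}\,\mathrm{arccosh}\Big[\tfrac12B^2(Y_v)-\cos(\beta dY_v)\Big],\tag{24}
$$

wherever the bracket is at least 1. The argument of Eq. (23) gives the value of $\varphi$ at each point of the orbit. The three-droplet equation of Ref. [7] is the special case $X_v=\varphi=0$.

*The region $\mathcal D$.* Rotating the axes leaves the $\delta_k$ unchanged, so we may take $e_k=d\,e^{2\pi ik/3}$. Then $h=3d/(w^3-1)$, and Eq. (13) places the cusps at $\alpha=\pi,\pm\pi/3$. It also shows that $\mathrm d\Delta_0/\mathrm d\alpha$ has the sign of $\sin(\alpha/2)\cos(3\alpha/2)$.

For real $w$, put $\tau=(1+w)/(1-w)$. Then $T_{1,2}/T_0=-(1\pm i\sqrt3\tau)/2$, and

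$$
\Delta_0=\Gamma(\tau)\equiv2\arctan(\sqrt3\tau)+\frac{\eta}{\sqrt3}\ln\frac{4}{1+3\tau^2},\qquad \Delta_1=\Delta_2=\pi-\frac{\Gamma(\tau)}2.\tag{25}
$$

The points $w=-q$ and $w=q$ correspond to $\tau=\eta$ and $\tau=1/\eta$, and $\Gamma$ increases between them. Multiplying $w$ by $e^{2\pi i/3}$ permutes the $\Delta_k$ cyclically. The values of $\Delta_0$ at $\alpha=\pi$, $0$, and $\pm\pi/3$ are therefore, respectively,

$$
\delta_-=\Gamma(\eta),\qquad \delta_m=\Gamma(1/\eta),\qquad \delta_+=\pi-\tfrac12\Gamma(\eta),\tag{26}
$$

with $0<\delta_-<\delta_m<\delta_+<\pi$. Between these points $\Delta_0$ is monotonic on the circle.

*Self-trapping.* The phase difference between the two ring droplets, evaluated at the vertex, does not depend on $\varphi$:

$$
\delta_0=\frac{\eta}{\sqrt3}\Big(\frac{d^2}{a^2}+\ln\frac{N_0}{N_1}\Big).\tag{27}
$$

Let $\varphi$ advance monotonically by $2\pi$ at fixed populations. The phases cross the boundary of $\mathcal D$ once for each point of the circle at which $\Delta_0=\delta_0$ modulo $2\pi$. Half of these crossings are entries. The number of pairs created per vertex and per cycle is thus

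$$
N_{\rm pairs}=\begin{cases}1,&\delta_-<\delta_0<\delta_m,\\ 2,&\delta_m<\delta_0<\delta_+,\\ 0,&\delta_+<\delta_0<2\pi+\delta_-,\end{cases}\tag{28}
$$

with $\delta_0$ taken modulo $2\pi$. The last line also holds for varying populations, provided its inequality holds at every instant.

Since $\delta_-\le\eta(6+\ln4)/\sqrt3$, one has $\delta_0>\delta_-$ whenever $d^2/a^2+\ln(N_0/N_1)>6+\ln4$. For such separated droplets, every cycle creates pairs up to the frequency $\Omega_c=\hbar\eta_c/(ma^2)$ at which $\delta_0=\delta_+$:

$$
\boxed{\;\frac{\eta_c}{\sqrt3}\Big[\frac{d^2}{a^2}+\ln\frac{N_0}{N_1}+\frac12\ln\frac{4}{1+3\eta_c^2}\Big]+\arctan(\sqrt3\eta_c)=\pi.\;}\tag{29}
$$

The left side increases on $0<\eta_c<1$, so the root is unique. Above $\Omega_c$, transport is free of pairs until $\delta_0$ reaches $2\pi+\delta_-$.

We evaluate these formulas with the published parameters $a=0.75\,\mu$m, $\sqrt{N_0/N_1}=1.06$ [7], $d=3.5\,\mu$m, and $\hbar/m\simeq0.39\,\mu\mathrm m^2/\mathrm{ms}$ [8]. They give $\Omega_c/2\pi\simeq24$ Hz, preceded by a two-pair window about 1 Hz wide. Raising $N_0/N_1$ to 3 lowers the threshold by about 1 Hz.

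At 20 Hz, $\delta_0\simeq2.3$ lies between $\delta_-\simeq0.7$ and $\delta_m\simeq2.6$, so one pair is created per cycle. At 30 Hz, $\delta_0\simeq3.4$ exceeds $\delta_+$, so none is. This agrees with the presence of pairs at 20 Hz, and their absence after the ramp to 30 Hz, in the simulations of Ref. [8]. Those two frequencies only bracket the threshold. Its value and the two-pair window remain to be tested.

*Stationary states.* For $\varphi=0$ one has $\delta_1=\delta_2=-\delta_0/2$. Conjugating $w$ exchanges $\Delta_1$ and $\Delta_2$, so uniqueness forces an antivortex to have real $w$. By Eq. (25), it exists exactly when $\delta_0-2\pi$ lies in $(\delta_-,\delta_m)$ modulo $4\pi$. In particular, these states have no antivortex for $\delta_0<2\pi$, which with the above parameters covers frequencies up to about 55 Hz.

## IV. Summary and concluding remarks

We have solved the three-droplet model for arbitrary triangles, populations, and phases. One complex parameter determines the position, charge, and core shape of each vortex. The phases that support an antivortex fill a three-cusped region, within which the antivortex is unique. For the triangular supersolid this gives explicit orbits, the number of pairs per self-trapping cycle, and the frequency at which pair creation stops.

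We have also shown that the model is the local form of the eGP wave function near a threefold vertex of widely spaced self-bound droplets. Axial symmetry is not needed, and the width follows from the chemical potential and the geometry.

That derivation applies to solutions with the four listed properties and does not establish their existence or stability. It also takes the droplet positions and phases as given, as the earlier works do. We have not shown that the particular trap of Refs. [7,8] lies in the asymptotic regime. For that system $a$ remains an effective parameter, and the quoted frequencies are predictions of the three-droplet model.
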